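\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Stable solutions of a water wave problem]{Stable solutions of the three-dimensional water wave problem are one-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a weighted Dirichlet-to-Neumann problem in a slab, coming from a model for water waves. We prove that in dimension $3$ every bounded stable solution depends on only one horizontal variable, with no assumption on the growth of its energy. This holds for all real-analytic nonlinearities and, more generally, whenever the zeros of the nonlinearity are isolated and it is monotone on each side of them. For these nonlinearities the result solves a problem left open by Cinti, Miraglio and Valdinoci. For double-well potentials we deduce the analogue of De Giorgi's conjecture in dimension $4$.
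\end{abstract}

\maketitle

\section{Introduction}

\subsection{The water wave model}

Let $a\in(-1,1)$, and let a fluid of density $y^a$ fill the slab $\R^n\times(0,1)$, where $y$ is the depth. Suppose that the bottom is impermeable and that the flux through the surface is a given function of the velocity potential $v$. Then
\begin{equation}\label{main}
\begin{cases}
\mathrm{div}(y^aDv)=0 &\text{in }\R^n\times(0,1),\\
-\lim_{y\to0}y^av_y=f(v) &\text{on }\R^n\times\{y=0\},\\
v_y=0 &\text{on }\R^n\times\{y=1\}.
\end{cases}
\end{equation}
Here $D=(\nabla_x,\partial_y)$, and we assume throughout that $f\in C^2(\R)$. For the trace $u=v(\cdot,0)$ this is a nonlocal equation. Its operator behaves like $(-\Delta)^{(1-a)/2}$ at high frequencies and like the Laplacian at low frequencies, see \cite{DllV,MV}.

\subsection{Variational formulation}

With $G'=-f$, the energy of \eqref{main} and its second variation are
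\[
\mathcal E(v;\Omega)=\frac12\int_{\Omega\times(0,1)}y^a|Dv|^2+\int_\Omega G(u),\qquad
Q(\xi)=\int_{\R^n\times(0,1)} y^a|D\xi|^2-\int_{\{y=0\}}f'(u)\xi^2 .
\]
A solution is \emph{stable} if $Q(\xi)\ge0$ for all $\xi\in C^1_0(\R^n\times[0,1])$. Minimizers and monotone solutions are stable.

De la Llave and Valdinoci \cite{DllV} proved that bounded monotone solutions are one-dimensional when $n=2$ and $a=0$. Cinti, Miraglio and Valdinoci \cite{CMV} showed that a bounded stable solution is one-dimensional as soon as
\begin{equation}\label{EB}
\int_{B_R\times(0,1)}y^a|\nabla_xv|^2\le CR^2\qquad\text{for all }R\ge2 .
\end{equation}
For $n=3$ they verified \eqref{EB} for minimizers and for monotone solutions, by comparison with a competitor. They left as an open problem whether \eqref{EB} holds for all stable solutions, for which no such comparison is available.

\subsection{Connection with the conjecture of De Giorgi}

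De Giorgi's conjecture on monotone solutions of $-\Delta u=u-u^3$ was proved for $n=2$ in \cite{GG}, for $n=3$ in \cite{AC} (see \cite{AAC} for general nonlinearities), and for $n\le8$ under a condition at infinity in \cite{Sa}. Stable solutions were classified much later. In $\R^3$ this was done for the half-Laplacian in \cite{FS} and for the free boundary Allen--Cahn problem in \cite{CFFS}. For the Allen--Cahn equation in $\R^3$ it was done in 2026, independently in \cite{CFFFS} and \cite{L1}. The dimensions $4\le n\le7$ are treated in \cite{FSS,L2} under an energy bound, and in \cite{OAI} without it.

These results do not cover \eqref{main}. The higher-dimensional Allen--Cahn theory uses Modica's gradient bound \cite{Mo}, the resulting monotonicity formula, and a precise description of the interaction between layers \cite{WW}. To our knowledge none of these tools is available for \eqref{main}, for which the results of \cite{CMV} have remained the best ones.

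\subsection{Main results}

A \emph{layer} is a bounded solution $\varphi(z,y)$ of \eqref{main} with $n=1$ and $\varphi_z>0$ in $\R\times[0,1]$.

\begin{theorem}\label{stable}
Let $n=3$, $a\in(-1,1)$, and let $v$ be a bounded stable solution of \eqref{main}. Assume that
\begin{equation}\tag{F}\label{F}
\begin{gathered}
\text{each zero of $f$ in $[\inf v,\sup v]$ is isolated, and $f$ is monotone}\\
\text{in a left neighborhood and in a right neighborhood of it.}
\end{gathered}
\end{equation}
Then either $v$ is constant, or $v(x,y)=\varphi(e\cdot x,y)$ for a layer $\varphi$ and some $e\in S^2$. In particular, \eqref{EB} holds.
\end{theorem}

The potential may have any number of wells, of equal or different depths, and they may be arbitrarily degenerate. A real-analytic $f\not\equiv0$ satisfies \eqref{F}, and for $f\equiv0$ the estimate \eqref{EB} follows from Caccioppoli's inequality. Hence:

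\begin{corollary}
If $f$ is real-analytic and $n=3$, every bounded stable solution of \eqref{main} is one-dimensional.
\end{corollary}

Our second theorem is the analogue of De Giorgi's conjecture in dimension $4$. Nothing is assumed on the limits of the solution as $x_4\to\pm\infty$.

\begin{theorem}\label{mono}
Let $n=4$ and $a\in(-1,1)$. Assume that $G(\pm1)=0<G$ in $(-1,1)$, and that the zeros of $f$ in $[-1,1]$ are $\pm1$ and one more point, all of them simple. Let $v$ be a solution of \eqref{main} with $|v|\le1$ and $\partial_{x_4}u>0$. Then $v(x,y)=\varphi(e\cdot x,y)$ for a layer $\varphi$ and some $e\in S^3$.
\end{theorem}

The problem in \cite{CMV} is posed without \eqref{F}, and we have not been able to remove this hypothesis. Stable solutions in dimensions $4\le n\le7$ also remain open.

\subsection{Technical comments and strategy of the proofs}

Away from a sparse bad set, a stable solution consists of layers placed along a surface $\Sigma$. Stability bounds the curvature of $\Sigma$ in terms of its area. As in Pogorelov's work on stable minimal surfaces \cite{Po}, the Gauss--Bonnet formula gives a bound in the opposite direction. Bad sets and the Gauss--Bonnet formula have been used for phase transitions before, see for instance \cite{CFFS,FSS}.

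The difficulty is that $\Sigma\cap B_R$ may have almost $R$ components, and each of them contributes its Euler characteristic. Moreover, two neighboring sheets with the same orientation cannot be varied independently. Our argument rests on three observations.
\begin{itemize}
\item Since $v$ is bounded, the orientation must reverse after a bounded number of sheets. Across a reversal the test function can be decreased, at a cost controlled by the stability inequality. This gives a weight that decays exponentially through a pile of sheets.
\item With this weight, the curvature concentrated at small scales is a small fraction of the total.
\item A component with many parallel copies on both sides has much smaller weight than one of the copies, so it can be neglected. The other components are few.
\end{itemize}
We never show that $\Sigma$ is close to a minimal surface, and we never compute the interaction between sheets. This is why degenerate and multiple wells are allowed.

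For Theorem~\ref{mono} we first show that $v$ is a minimizer, as in \cite{AAC,JM}, and that it has a flat blow-down. The same scheme is used in \cite{OAI}. We then need a substitute for Savin's flatness theorem \cite{Sa}. We obtain it by a De Giorgi iteration on the tilt, an idea that Bellettini \cite{Be} used for minimal hypersurfaces.

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{s2} contains preliminary results.
\item Sections~\ref{s3} and~\ref{s4} construct the surface $\Sigma$ and describe its sheets.
\item Section~\ref{s5} introduces the weight, and Section~\ref{s6} counts the sheets.
\item Sections~\ref{s7} and~\ref{s8} prove Theorems~\ref{stable} and~\ref{mono}.
\end{itemize}

\section{Stability inequality and one-dimensional solutions}\label{s2}

In this section $n$ is arbitrary, $v$ is a bounded stable solution, and \eqref{F} holds. We set
\[
V=\nabla_xv,\quad w=|V|,\quad \nu=V/w,\quad d\mu=y^aw^2\,dx\,dy,\quad d\kappa=|D\nu|^2d\mu,
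\]
where $\nu$ is defined on $\{w>0\}$. For $E\subset\R^n$ we write $\mu(E)$ for $\mu(E\times(0,1))$, and likewise for $\kappa$ and for integrals.

We use the following facts from \cite{CMV}, quoted with the numbering of the arXiv version.
\begin{itemize}
\item $V$ is bounded. Its components are weak solutions of the linearized problem, so $v$ and $V$ are uniformly H\"older continuous in the closed slab (Propositions 2.3 and 2.5).
\item For $n=1$, a bounded stable solution is a constant or, up to reflection, a layer (Theorem 1.3 and its proof).
\item The limits $\alpha_-<\alpha_+$ of a layer are zeros of $f$, and (Lemma 5.5)
\begin{equation}\label{wells}
G>G(\alpha_-)=G(\alpha_+)\quad\text{in }(\alpha_-,\alpha_+).
\end{equation}
\end{itemize}
These limits are uniform in $y$. In the open slab $v$ is real-analytic, and all its derivatives are bounded when $y$ stays in a compact subset of $(0,1)$.

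The first lemma is a version of the inequality of Sternberg and Zumbrun \cite{SZ}.

\begin{lemma}
Let $\eta(x,y)$ be bounded, locally Lipschitz in $\{w>0,\ 0<y<1\}$, and zero for large $|x|$, with $\int|D\eta|^2d\mu<\infty$. Then, for every $e\in S^{n-1}$,
\begin{gather}
0\le Q(w\eta)=\int|D\eta|^2d\mu-\int\eta^2d\kappa,\label{SZ}\\
\int D(\nu\cdot e)\cdot D\eta\,d\mu=\int(\nu\cdot e)\,\eta\,d\kappa.\label{Jac}
\end{gather}
\end{lemma}

\begin{proof}
We have $|DV|^2=|Dw|^2+w^2|D\nu|^2$. For \eqref{SZ}, test the equation of $V_i$ with $V_i\eta^2$ and sum over $i$. For \eqref{Jac}, test it with $V_i(\nu\cdot e)\eta$, sum, and subtract the equation of $V\cdot e$ tested with $w\eta$. All these functions have finite weighted Dirichlet energy, so they are admissible by density.
\end{proof}

In particular $\kappa(B_R(x))\le CR^{-2}\mu(B_{2R}(x))\le CR^{n-2}$.

\begin{lemma}\label{unique}
Up to translations, there are only finitely many layers with values in $[\inf v,\sup v]$.
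\end{lemma}

\begin{proof}
It suffices to show that two layers $\varphi,\tilde\varphi$ with the same limits are translates of each other. By \eqref{F} and \eqref{wells}, $f$ is nonincreasing on $[\alpha_-,\alpha_-+\e]$ and on $[\alpha_+-\e,\alpha_+]$ for some $\e>0$. Let $h_\tau=\varphi(\cdot+\tau,\cdot)-\tilde\varphi$. If $h_\tau$ is negative somewhere, it attains a negative minimum. By the maximum principle and the Hopf lemma \cite[Lemma 4.11]{CS}, this happens at a point $(z,0)$ where $f(\varphi(z+\tau,0))<f(\tilde\varphi(z,0))$. So the two values do not lie in the same one of the two intervals above. This forces $-L\le z\le L-\tau$, with $L$ independent of $\tau$.

Hence $h_\tau\ge0$ for large $\tau$. Let $\tau_*$ be the least such $\tau$. As $\tau\uparrow\tau_*$ the minimum points stay bounded, so $h_{\tau_*}$ vanishes somewhere. By the Hopf lemma it vanishes identically.
\end{proof}

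A \emph{model} is a constant solution or a function $\varphi(e\cdot x+b,y)$, with $\varphi$ a layer, taking values in $[\inf v,\sup v]$. Given $M\ge1$, a point $x\in\R^n$ is \emph{good} if $v$ and $\nabla_xv$ are within $1/M$ of a model and of its horizontal gradient in $B_M(x)\times[0,1]$. We denote by $X$ the closure of the set of the other points.

\begin{lemma}\label{bad}
There is $c_M>0$ such that $\kappa(B_1(x))\ge c_M$ for every $x\in X$.
\end{lemma}

\begin{proof}
Let $\kappa(B_1(x_i))\to0$. A subsequence of $v(x_i+\cdot,\cdot)$ converges, with its horizontal gradient, to a stable solution with $\kappa(B_1)=0$. For the limit, $V$ is parallel to a fixed vector in an open set, hence everywhere by analyticity. So the limit is one-dimensional. Its profile is stable, as one sees with product test functions, and therefore the limit is a model. Thus $x_i$ is good for large $i$ in the subsequence.
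\end{proof}

\section{The interface}\label{s3}

Until the end of Section~\ref{s7} we take $n=3$ and assume, by contradiction, that $v$ is not one-dimensional. We fix a large $T$, to be chosen in Section~\ref{s7}, and then $M$ large depending on $T$. Since limits of models are one-dimensional, we may assume that $X\ne\varnothing$.

Constants denoted by $c$ and $C$ are independent of $T$ and $M$. The symbol $\lesssim$ allows a dependence on $T$ and $M$, but not on the parameters introduced later.

Call two zeros of $f$ linked if they are the limits of a model, and consider the equivalence relation that this generates. Each model belongs to one class.

\begin{lemma}
There is $D_0$ such that the models of all the points at distance more than $D_0$ from $X$ belong to the same class.
\end{lemma}

\begin{proof}
If $x$ is good for some parameter $M'$, then $\mu(B_{M'}(x))\le CM'^2$. By Lemma~\ref{bad}, the other points have volume at most $C(M')R$ in a ball of radius $R$. Averaging and letting $M'\to\infty$ gives $\mu(B_R(x))=o(R^3)$. Hence $\kappa(B_R(x))=o(R)$, uniformly in $x$.

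Consider the union of the closed unit lattice cubes that meet $X$. By Lemma~\ref{bad} and the last estimate, its components have uniformly bounded diameter. If this union separates two points of $\R^3$, then so does one of its components. Hence the points far from $X$ lie in a single component of $\R^3\setminus X$. Finally, the models of two nearby good points share a limit value, as one sees at a point far from the transition planes of both.
\end{proof}

By \eqref{wells} and the proof of Lemma~\ref{unique}, this class consists of zeros $\alpha_0<\dots<\alpha_q$, and its layers are $\varphi_1,\dots,\varphi_q$, where $\varphi_j$ joins $\alpha_{j-1}$ to $\alpha_j$.

\begin{lemma}\label{cacc}
We have $q\ge1$. If $s\ge1$ and $v$ is close enough to some $\alpha_j$ in $B_{2s}(x)\times[0,1]$, then $\mu(B_s(x))\le Cs$.
\end{lemma}

\begin{proof}
Let $|v-\alpha_j|\le\e$ in $B_{2s}(x)\times[0,1]$, and let $\chi(x)$ be a cutoff between the two balls. Suppose that $(t-\alpha_j)f(t)\le0$ near $\alpha_j$, or that $f$ has a constant sign there. Then $(v-b)f(v)\le0$ for some $b\in\{\alpha_j,\alpha_j\pm\e\}$. Testing \eqref{main} with $(v-b)\chi^2$ gives $\mu(B_s(x))\le Cs$.

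In the remaining case $f'\ge0$ near $\alpha_j$, and $q=0$ by \eqref{wells}. Stability gives $\int f'(u)\chi^2\le Cs$. Testing \eqref{main} with $f(u(x))\chi^2$ then gives $\int f(u)^2\chi^2\le Cs$. Testing with $v\chi^2$ and using the Cauchy--Schwarz inequality, we get $\mu(B_s(x))\le Cs^2$.

It remains to exclude $q=0$. In that case $\mu(B_s(x))\le Cs^2$ whenever $s=\dist(x,X)/4$ is large. Let $m=\sum e^{-2|x_i|/R}$, where $\{x_i\}$ is a maximal $1$-separated subset of $X$. Use \eqref{SZ} with $\eta=e^{-|x|/R}h(\dist(x,X))$, where $h$ is the logarithmic cutoff between $L$ and $L^2$, and $R\ge L^2$. We find $m\lesssim m/\log L+mL^6/R^2$, which is false for large $L$ and $R$.
\end{proof}

Let $U=v(\cdot,1/2)$ and $t_j=\varphi_j(0,1/2)$. At distance more than $D_0$ from $X$, the levels $t_j$ of $U$ are uniformly regular. We modify $U$ within distance $D_0+4$ of $X$, so that this holds everywhere and $\{U=t_1\}$ passes within distance $2$ of each point of $X$.

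To do so, first make the function affine and nonconstant near each $x_i$, with value $t_1$ at $x_i$. Then cover the $D_0$-neighborhood of $X$ by finitely many families of unit balls, each family having disjoint doubles. For one family at a time, add a small multiple of a bump function around each ball. By Sard's theorem and compactness, the multiple can be chosen so that the levels become uniformly regular in the ball. Each step is taken small enough to preserve the previous ones.

Call $\tilde U$ the result, and set
\[
\Sigma_j=\{\tilde U=t_j\},\qquad\Sigma=\bigcup_{j=1}^q\Sigma_j,\qquad N=\frac{\nabla\tilde U}{|\nabla\tilde U|},\qquad d=\dist(\cdot,\Sigma).
\]
The surface $\Sigma$ is properly embedded and has bounded geometry. We write $A$ for its second fundamental form, $|\cdot|$ for area, and $\Gamma(p,s)$ for the component of $\Sigma\cap B_s(p)$ that contains $p$. We place the origin at a point of $\Sigma$ within distance $2$ of $X$, and put
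\[
D_1=100(D_0+M),\qquad \cX=\{\dist(\cdot,X)<D_1\}.
\]
Then the following properties hold.
\begin{itemize}
\item[(S1)] Let $p\in\Sigma_j$ with $\dist(p,X)\ge D_1/2$. For $|x|\le10^3T$, the function $v(p+x,y)$ is as close as we like to $\varphi_j(N(p)\cdot x,y)$, together with its horizontal gradient, provided that $M$ is large. Moreover $|A(p)|^2\lesssim\kappa(B_1(p))$.
\item[(S2)] If $x\notin\cX$ and $d(x)\ge T$, then $\mu(B_{d(x)/4}(x))\le Cd(x)$.
\end{itemize}
Property (S2) follows from Lemma~\ref{cacc}. For the last claim in (S1), let $e$ be the average of $\nu$ on $B_1(p)\times(1/4,3/4)$. By Poincar\'e's inequality, the squared $L^2$ norm of $V\times e$ there is $\lesssim\kappa(B_1(p))$. Since $\mathrm{div}(y^aD(V\times e))=0$, interior estimates give the claim.

We shall use the following measure on $\Sigma$:
\[
d\varpi=\big(|A|^2+\mathbf 1_{\{\dist(\cdot,X)<D_1+1\}}\big)\,d\mathcal H^2 .
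\]

\section{Geometry of the sheets}\label{s4}

The first two lemmas concern arbitrary smooth, properly embedded surfaces of $\R^3$. We recall Simon's monotonicity inequality \cite[(1.3)]{Si}: if $\Gamma$ has no boundary in $B_s(p)$ and $s'\le s$, then
\begin{equation}\label{monot}
\frac{|\Gamma\cap B_{s'}(p)|}{s'^2}\le C\Big(\frac{|\Gamma\cap B_s(p)|}{s^2}+\int_{\Gamma\cap B_s(p)}|A|^2\Big).
\end{equation}
In particular the right-hand side is at least $\pi$ when $p\in\Gamma$.

\begin{lemma}
Let $\Gamma$ be a component of the intersection of the surface with a ball $\overline B_r$ whose boundary is transversal to it. Let $\nabla r$ be the tangential gradient of the distance from the center, and let $F(\Gamma)=r^{-1}\int_{\partial\Gamma}|\nabla r|$. Then
\begin{gather}
\frac34F(\Gamma)\le4\pi+\frac12\int_\Gamma|A|^2+r\int_{\partial\Gamma}\frac{|A|^2}{|\nabla r|},\label{GB}\\
\Big|F(\Gamma)-\frac{2|\Gamma|}{r^2}\Big|\le\Big(\frac{2|\Gamma|}{r^2}\int_\Gamma|A|^2\Big)^{1/2}.\label{FV}
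\end{gather}
If $W$ is a union of $m$ components in $B_s$, and $W^+$ is the union of the components in $B_{2s}$ that contain them, then
\begin{equation}\label{area}
|W|\le Cs^2\Big(m+\int_{W^+}|A|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
The geodesic curvature of $\partial\Gamma$ is at least $(r^{-1}-|A|)/|\nabla r|$, and $|A|\le\frac1{4r}+r|A|^2$. The Gauss curvature is at least $-|A|^2/2$, and the Euler characteristic is at most $2$. So \eqref{GB} follows from the Gauss--Bonnet formula. The divergence theorem for the position vector gives \eqref{FV}.

By \eqref{FV}, $r^{-2}|\Gamma|\le F(\Gamma)+\int_\Gamma|A|^2$. Apply this and \eqref{GB} to the at most $m$ components in $\overline B_r$ that meet $W$, and average over $r\in(s,2s)$. This gives \eqref{area}.
\end{proof}

From now on $\vt$ is a small absolute constant.

\begin{lemma}\label{disc}
There is $\e_0>0$ such that, if $\beta^2:=\int_{\Gamma(p,10s)}|A|^2\le\e_0$, then there is a unit vector $e=e(p,s)$ with the following properties.
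\begin{itemize}
\item[(a)] $\Gamma(p,s)$ lies in the slab $\{|(x-p)\cdot e|\le\vt^6s\}$ and separates the two caps of $B_s(p)$ outside this slab.
\item[(b)] $cs^2\le|\Gamma(p,s)|\le Cs^2$, and $|N-e|\le C\beta$ outside a subset of area $\vt^6s^2$.
\item[(c)] If $p',p''\in\Gamma(p,s)\cap B_{s/2}(p)$ are distinct, then $p''\in\Gamma(p',2|p'-p''|)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{area}, $|\Gamma(p,5s)|\le Cs^2$. So Simon's decomposition \cite[Lemma 2.1]{Si} applies in $B_{4s}(p)$. It gives $s'\in(1.9s,2s)$ such that the closure of $\Gamma(p,s')$ is a disc of the following form. It is the union of a graph over a planar domain with holes, of slope $O(\e_0^{1/12})$ and height $O(\e_0^{1/12}s)$, and of small discs filling the holes, of total diameter $O(\e_0^{1/4}s)$. By \eqref{monot} the small discs have small total area. This gives (a) and the area bounds.

In the square of side $2s$ of the base plane, most lines parallel to the sides miss the projections of the small discs. By Fubini's theorem, the integral of $|A|$ over the lifted line is at most $C\beta$ for one line in the first direction, and for all but a fraction $\vt^7$ of the lines in the second. This gives (b).

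Finally, two points as in (c) can be joined on the surface within distance $\vt s$ of the segment between them. This proves (c) if $|p'-p''|\ge s/100$. Otherwise it shows that $p''\in\Gamma(p',s/40)$, and we repeat the argument with $(p',s/40)$ in place of $(p,s)$.
\end{proof}

A \emph{net ball} is a ball $B$ whose radius $s\ge D_1/\vt^4$ is a power of $2$ and whose center lies in $\frac12\vt^4s\,\mathbb Z^3$. We write $tB$ for the concentric ball of radius $ts$.

\begin{definition}
The \emph{sheets} of a net ball $B$ are the components of $\Sigma\cap B$ that meet $\vt B$. A sheet is \emph{flat} if the component of $\Sigma\cap30B$ containing it avoids $\cX$ and has $\int|A|^2\le\e_0$. Otherwise it is \emph{curved}. Two sheets are \emph{adjacent} if they bound the same component of $B\setminus\Sigma$. A flat sheet is \emph{exposed} if it is adjacent to a curved one.
\end{definition}

By Lemma~\ref{disc}, each flat sheet lies within $2\vt^6s$ of a plane. Since sheets are disjoint, these planes make angles at most $C\vt$. So all flat sheets separate the same two polar caps of $B$, and they are linearly ordered.

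Let $\cN(B)$ be the union of the components of $\Sigma\cap70B$ that contain a curved sheet.

\begin{lemma}\label{curved}
Let $W$ be a component of $\cN(B)$. The number of curved sheets contained in $W$ is $\lesssim\varpi(W)$, and their total area is $\lesssim s^2\varpi(W)$. Each of them is adjacent to at most four flat sheets.
\end{lemma}

\begin{proof}
A component of $\Sigma\cap31B$ containing a curved sheet has $\varpi$-measure $\gtrsim1$. So the area bound follows from \eqref{area}, and then the bound on the number follows from \eqref{monot}. A sheet bounds two components of $B\setminus\Sigma$. By the ordering, each of these is bounded by at most two flat sheets.
\end{proof}

Suppose that two flat sheets meet $\vt^2B$ and that no point of $\Sigma\cap\frac{\vt}{10}B$ lies between them. The set of points of $\vt^2B$ between them is then called a \emph{gap}, and the two sheets are its \emph{faces}. A gap does not meet $\cX$. Indeed, a point of $\cX$ is joined to $\Sigma$ by a segment in $\cX$ of length at most $2D_1$, and this segment would meet a face. We also note that
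\begin{equation}\label{unexp}
\text{two consecutive unexposed flat sheets that meet $\vt^2B$ bound a gap.}
\end{equation}
Otherwise, join a point of $\Sigma\cap\frac\vt{10}B$ lying between them to the nearest point of their union. The last point of $\Sigma$ before the end of this segment is on a curved sheet adjacent to one of them.

A gap is \emph{reversing} if $N$ points into it on both faces, or out of it on both faces. Across any other gap one passes from $\Sigma_j$ to $\Sigma_{j+1}$ in the direction of $N$. Therefore
\begin{equation}\label{rev}
\text{among any $q$ successive gaps, at least one is reversing.}
\end{equation}

\section{A weight that separates the sheets}\label{s5}

We call $\{d<3T\}\cup\cX$ the \emph{core}. We define a density $\lambda(x,y)$, equal to $0$ when $x$ is in the core and to $\lambda_0+\lambda_1$ otherwise.

The first term is $\lambda_0=|D\tilde\nu|$, where $\tilde\nu=V/\max\{w,\tau\}$ and $\tau(x)$ is a positive Lipschitz function. We have $Dw=0$ almost everywhere on $\{w=0\}$. Hence we can take $\tau$ so small that $\lambda_0^2\mu\le C\kappa+\kappa'$ for a measure $\kappa'$ of total mass at most $1$. By (S1), we may also assume that $\tilde\nu=\nu$ within distance $3T$ of $\Sigma\setminus\cX$.

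The second term is
\[
\lambda_1(x)=\sup\frac1{|x-p|}\Big(\int_{\Gamma(p,1000|x-p|)}|A|^2\Big)^{1/2}.
\]
The supremum is over the gaps containing $x$, their two faces, and the points $p$ of each face nearest to $x$. If $x$ is in no gap, $\lambda_1(x)=0$.

A \emph{chain} is a Lipschitz curve in the open slab, divided into finitely many pieces. A piece is charged the integral of $\lambda$ along it. A piece whose projection to $\R^3$ does not meet $\Sigma$, except at its ends, may be charged $1$ instead; we then call it a \emph{jump}. The cost of the chain is the sum of the charges.

For $|x|\le r$, let $\rho_r(x,y)$ be the limit, as $r'\downarrow r$, of the infimum of the costs of chains in $B_{r'}\times(0,1)$ from $(0,1/2)$ to $(x,y)$. We allow $r=\infty$. Given $\delta\in(0,1)$, the weight is
\[
\zeta_r=e^{-\delta\rho_r}.
\]
It is nondecreasing and right-continuous in $r$. It is locally Lipschitz, with $|D\zeta_r|\le\delta\lambda\zeta_r$. On each connected subset of the core contained in $\overline B_r$ it is constant and independent of $y$. Along a jump it changes by a factor at most $e^\delta$. We set
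\[
\cK(r)=\int_{B_r}\zeta_r^2\,d\kappa,\qquad \cA(r)=\frac1{r^2}\int_{\Sigma\cap B_r}\zeta_r^2,\qquad \cW(r)=\cK(r)+\cA(r).
\]
All radii $r$ will be large. By Lemma~\ref{bad} and the choice of the origin, $1\lesssim\cK(r)\le\cW(r)\lesssim r$.

For $E\subset\Sigma$, let $E^*$ be the union of the unit balls centered at the points of $E$ and at the points of $X$ within distance $D_1+1$ of $E$. Each point of $E^*$ is joined to $E$ by a curve in the core of length at most $D_1+2$. By (S1) and Lemma~\ref{bad},
\begin{equation}\label{trace}
\int_E\zeta_r^2\,d\varpi\lesssim\int_{E^*}\zeta_r^2\,d\kappa\qquad\text{for }E\subset\Sigma\cap B_{r/2}.
\end{equation}

\begin{lemma}\label{tail}
Let $E\subset B_r$ and $\ell\ge1$, with $d\le\ell$ on $E$. Let $\hat E\subset\Sigma\cap B_{3r}$ contain $p$ and $\Gamma(p,d(x))$ whenever $x\in E$ and $p\in\Sigma$ is nearest to $x$. Then
\[
\int_{E\cap\{d\ge T\}}\zeta_r^2\,d\mu-\frac CT\int_{\hat E}\zeta_{Cr}^2\lesssim\ell\,\cK(Cr),\qquad
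\int_E\zeta_r^2\,d\mu\lesssim\int_{\hat E}\zeta_{Cr}^2+\ell\,\cK(Cr).
\]
\end{lemma}

\begin{proof}
The points within distance $T$ of $\cX$ contribute $\lesssim\cK(Cr)$, by Lemma~\ref{bad}. The other points with $d<T$ are handled by (S1).

For each dyadic $s$, cover the remaining points of $E$ with $s\le d<2s$ by balls $B_{d(x)/4}(x)$ whose centers are among them and are $s/4$-separated. Let $p$ be nearest to a center $x$. Using one jump, $\zeta_r\le C\zeta_{Cr}(p)$ on the ball. By (S2) and \eqref{monot}, the $\mu$-measure of the ball is at most
\[
Cs\le\frac Cs\,|\Gamma(p,s)|+Cs\int_{\Gamma(p,s)}|A|^2 .
\]
For fixed $s$ the sets $\Gamma(p,s)$ have bounded overlap. We sum over $T/2\le s\le\ell$ and use \eqref{trace}.
\end{proof}

\begin{lemma}\label{lambda}
We have $\int_{B_r}\lambda^2\zeta_r^2\,d\mu\lesssim\cW(Cr)$ and $\int\lambda^2\zeta_\infty^2\,d\mu\lesssim\cK(\infty)$.
\end{lemma}

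\begin{proof}
For $\lambda_0$ this is clear. For $\lambda_1$, choose for each $x$ a point $p$ that realizes the supremum up to a factor $2$, and let $s$ be dyadic with $s\le|x-p|<2s$. If $s>r$, then $\lambda_1(x)\le1/r$ and Lemma~\ref{tail} applies. So assume that $s\le r$.

Suppose first that $|x-p|=d(x)$. Cover these points as in Lemma~\ref{tail}. A ball centered at $x$ contributes at most $Cs^{-1}\int_{\Sigma\cap B_{Cs}(x)}\zeta_{Cr}^2|A|^2$. The sum over the balls and over $s$ is $\lesssim\cK(Cr)$.

Otherwise, the other face has a point $p'$ closer to $x$. Apply Lemma~\ref{disc} at $(p,s/\vt)$ and at $(p',s/\vt)$. The two faces are within $\vt^5s$ of two planes that make an angle at most $C\vt$. Hence, in $B_{10^4s}(p)$, they bound a region of width between $s/2$ and $5s$ which is free of $\Sigma$. By Lemma~\ref{disc}(c), the width seen from a given point of $\Sigma$ on a given side determines $s$ up to a bounded factor. So each point of $\Sigma$ lies in such sets $\Gamma(p,5000s)$ for boundedly many $s$.

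For fixed $s$, choose among these $p$ a maximal family $\{p_i\}$ with disjoint $\Gamma(p_i,s)$. Assign $x$ to $p_i$ if $\Gamma(p,s)$ meets $\Gamma(p_i,s)$. By Lemma~\ref{disc}(b), the sets $\Gamma(p_i,5000s)$ have bounded overlap. The points assigned to $p_i$ lie in $B_{5s}(p_i)$, and their nearest points on $\Sigma$ lie on at most three flat pieces of area $Cs^2$. So their $\mu$-measure is $\lesssim s^2$, by the covering in Lemma~\ref{tail}. Each of them is joined to $p_i$ by a chain of cost at most $2$. Hence they contribute $\lesssim\int_{\Gamma(p_i,5000s)}\zeta_{Cr}^2|A|^2$. We sum over $i$ and $s$ and use \eqref{trace}.
\end{proof}

Consider a chain whose projection joins two points of $\Sigma$ and is otherwise covered by gaps of net balls of one radius. Overlapping gaps have the same faces near the overlap, so the two faces can be followed along the chain. We call the chain a \emph{crossing} if it starts on one face and ends on the other.

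\begin{lemma}\label{cross}
A crossing of reversing gaps has cost at least $c>0$.
\end{lemma}

\begin{proof}
Suppose that the cost is small. Then there are no jumps. Passing to a subarc, we may assume that the chain avoids the core, starts at distance $3T$ from a point $p_0$ of the first face, and ends at distance $3T$ from a point $p_1$ of the second. Since $\int\lambda_0$ is small, (S1) shows that $N(p_0)$ is close to $N(p_1)$.

For $x$ on the chain, let $p$ be a nearest point of the first face, $s=|x-p|$, and $e_0(x)=e(p,20s)$. Define $e_1(x)$ in the same way from the second face. Divide the chain into arcs, ending each arc when it has moved by $s/10$ from its initial point. By Lemma~\ref{disc}(c), the two pieces of surface that define $e_0$ at the ends of an arc overlap in area at least $cs^2$. By Lemma~\ref{disc}(b), the change of $e_0$ along the arc is then at most $C\int\lambda_1$. On the last, incomplete, arc it is at most $C\e_0^{1/2}$. So $e_0$ stays close to $N(p_0)$ along the whole chain. Likewise $e_1$ stays close to $N(p_1)$.

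At some point of the chain the two faces are at the same distance $s$. There they are almost parallel, by Lemma~\ref{disc} at scale $s/\vt$. Since the gap is reversing, $e_0$ is close to $-e_1$ at that point. This is a contradiction.
\end{proof}

A jump does not pass through $\Sigma$, so the costs of disjoint crossings in a chain add up.

\section{Counting the sheets}\label{s6}

In this section $J$ is a large integer, $r$ is a power of $2$ which is large depending on $J$, and $s=8^{-J}r$. Let $\mathfrak B$ be the family of net balls of radius $s$ centered in $B_{4r}$, and let $\cN=\bigcup_{B\in\mathfrak B}\cN(B)$. Note that $\cN$ contains $\Sigma\cap\cX\cap B_{3r}$.

\begin{lemma}\label{small}
We have $\int_{\cN}\zeta_{10r}^2\,d\varpi\lesssim\big(\delta^2+(\delta J)^{-1}\big)\cW(Cr)$.
\end{lemma}

\begin{proof}
For $1\le j\le J$ let $s_j=2^{J+j}s$ and $\ell_j=\vt^3s_j$. Define
\[
\psi_j(x,y)=\sup_\gamma\Big(1-\delta\int_\gamma\lambda-\frac{|\gamma|}{\ell_j}\Big)_+,
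\]
where $\gamma$ goes from $\cN^*\times(0,1)$ to $(x,y)$, and $|\gamma|$ is the length of its projection. Let $E_j\subset\R^3$ be the projection of $\{\psi_j>0\}$. Then $\psi_j=1$ over $\cN^*$ and $|D\psi_j|\le(\delta\lambda+\ell_j^{-1})\mathbf 1_{E_j}$. We claim that
\begin{equation}\label{Ej}
\int_{E_j}\zeta_{10r}^2\,d\mu\lesssim\delta^{-1}\ell_j^2\,\cK(Cr).
\end{equation}

Let $x\in E_j$, let $p\in\Sigma$ be nearest to $x$, and take a net ball $B$ of radius $s_j$ with $x\in\vt^4B$. There is a chain over $\vt^2B$, of cost at most $1+1/\delta$, from a point of $\cN$ to $p$. It starts on a curved sheet of $B$.

Suppose that $p$ is on a flat sheet, and consider the last time that the chain is on a curved or exposed sheet. This sheet is exposed, and afterwards the chain meets only unexposed flat sheets. By \eqref{unexp}, \eqref{rev} and Lemma~\ref{cross}, the sheet of $p$ is at most $C/\delta$ places away from the exposed one. Their weights are comparable, by the bound on the cost.

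Lemma~\ref{curved} now shows that all the sheets of $B$ containing such points $p$ have weighted area $\lesssim\delta^{-1}s_j^2\int_{\cN(B)}\zeta_{Cr}^2\,d\varpi$. Summing over $B$, and using \eqref{trace} and Lemma~\ref{tail}, we get \eqref{Ej}.

Now use \eqref{SZ} with $\eta=\zeta_{10r}J^{-1}\sum_j\psi_j$. The $\ell_j$ grow geometrically, so $(\sum_j\ell_j^{-1}\mathbf 1_{E_j})^2\le C\sum_j\ell_j^{-2}\mathbf 1_{E_j}$. By Lemma~\ref{lambda} and \eqref{Ej},
\[
\int_{\cN^*}\zeta_{10r}^2\,d\kappa\lesssim\delta^2\cW(Cr)+(\delta J)^{-1}\cK(Cr).
\]
We conclude by \eqref{trace}.
\end{proof}

Let $\Lambda\ge1$ and $k=\lceil\Lambda/\delta\rceil$. Consider a sheet $\Gamma_0$ of $B\in\mathfrak B$ that meets $\vt^3B$. We call it \emph{buried} if it is the middle one of $2k+1$ consecutive unexposed flat sheets $\Gamma_{-k},\dots,\Gamma_k$, all within $\vt^4s$ of one plane. We number these sheets in the direction of the normal $N$ of $\Gamma_0$. Otherwise we call $\Gamma_0$ \emph{exceptional}.

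\begin{lemma}\label{exc}
Summing over all $B\in\mathfrak B$ and all their exceptional sheets $\Gamma$, we have
\[
\sum\zeta_{10r}^2(\Gamma)\lesssim e^{C\Lambda}\Big(\delta+\frac1{\delta^2J}\Big)\cW(Cr)+k\,8^{3J}.
\]
\end{lemma}

\begin{proof}
Divide the flat sheets of $B$ into at most $C$ groups, each within $\vt^4s$ of a plane. Discard the first $k$ and the last $k$ sheets of each group. Since $\zeta_{10r}\le1$ and $\#\mathfrak B\le C8^{3J}$, these contribute at most $Ck8^{3J}$.

Any other flat sheet has $k$ flat neighbors on each side, all close to the plane of its group. If it is exceptional, one of these $2k+1$ sheets is exposed, and the nearest exposed one is reached by at most $k$ jumps. By Lemma~\ref{curved}, these sheets and the curved ones contribute $\lesssim ke^{2\delta k}\int_\cN\zeta_{10r}^2\,d\varpi$. Now apply Lemma~\ref{small}.
\end{proof}

\begin{lemma}\label{buried}
Let $r'\in[r,2r]$. Let $Y$ be the set of the points of $\Sigma\cap B_{r'+T}$ whose component in $\Sigma\cap B_{r'+s}$ meets no exceptional sheet. Then
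\[
r^{-2}\int_Y\zeta_{r'+T}^2\le Ce^{-c\Lambda}\cA(10r).
\]
\end{lemma}

\begin{proof}
Let $p\in Y$, and let $\Gamma^+$ be its component in $\Sigma\cap B_{r'+s}$. Near each point of $\Gamma^+$ we have sheets $\Gamma_{-k},\dots,\Gamma_k$, with that point on $\Gamma_0$. By \eqref{unexp} they are separated by gaps, so the numberings given by neighboring balls agree. Since $\Gamma^+$ is connected, all the sheets $\Gamma_k$ obtained in this way lie in one component of $\Sigma\cap B_{10r}$. The same is true of the sheets $\Gamma_{-k}$.

Take a chain from the origin to $p$ over $B_{r'+2T}$, and follow it backwards. While it is between $\Gamma_{-k}$ and $\Gamma_k$, it is within $C\vt^4s$ of $\Gamma_0$. By Lemma~\ref{disc}(c), the nearby part of $\Gamma_0$ still belongs to $\Gamma^+$. So we can pass from ball to ball and keep this description. The origin lies in $\Sigma\cap\cX$, hence neither on these sheets nor in their gaps. Therefore the chain must reach $\Gamma_k$ or $\Gamma_{-k}$.

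To do so it crosses $k$ successive gaps. By \eqref{rev} and Lemma~\ref{cross}, this part of the chain costs at least $c\lfloor k/q\rfloor$. Hence
\[
\zeta_{r'+T}(p)\le Ce^{-c\Lambda}\max\{\zeta_{10r}(\Gamma_{-k}),\zeta_{10r}(\Gamma_k)\}.
\]
By the first paragraph, we may take here the sheets $\Gamma_{\pm k}$ of any ball $B\in\mathfrak B$ with $p\in\vt^3B$. In each ball the maps $\Gamma_0\mapsto\Gamma_{\pm k}$ are at most two-to-one, and flat sheets have area comparable to $s^2$. Summing over the balls gives the result.
\end{proof}

\section{Proof of Theorem~\ref{stable}}\label{s7}

\begin{proposition}\label{bound}
If $T$ and $M$ are large and $\delta$ is small, then $\cW(R)$ stays bounded as $R\to\infty$ through powers of $2$.
\end{proposition}

\begin{proof}
Let $\e=1/100$. After $T$ and $M$, we choose in this order: $\omega$ small, $\theta$ small, $\Lambda$ large, $\delta$ small, $J$ large, and $R$ large. Set
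\[
g(r)=\frac54R^{5/4}r^{-9/4}\mathbf 1_{\{r>R\}},\qquad\langle h\rangle=\int g(r)h(r)\,dr,\qquad
\eta^2(x,y)=\int_{|x|}^\infty g(r)\zeta_r^2(x,y)\,dr.
\]
Since $\cW(r)\lesssim r$, the average $\langle\cW\rangle$ is finite. Also $\int\eta^2d\kappa=\langle\cK\rangle$, and $\langle h(C\,\cdot)\rangle\le C^{5/4}\langle h\rangle$ for $h\ge0$ and $C\ge1$. As $\zeta_r$ increases with $r$,
\begin{equation}\label{eta}
|x|\,g(|x|)\,\zeta_{|x|}^2\le\tfrac54\,\eta^2,\qquad |D\eta^2|\le2\delta\lambda\eta^2+g(|x|)\zeta_{|x|}^2 .
\end{equation}
Along a curve in the core, the derivative of $\eta^2$ is bounded by $g(|x|)\zeta_{|x|}^2$ times that of $|x|$, in absolute value.

\emph{Step 1: choice of a surface.} Let $\sigma_j=\int_{\R\times(0,1)}y^a(\partial_z\varphi_j)^2$. Let $|z|\le T/2$ and $1/T\le y\le1-1/T$. By (S1), over the part of $\Sigma_j$ at distance at least $D_1/2$ from $X$, the level set $\{v(\cdot,y)=\varphi_j(z,y)\}$ is a normal graph $p+h(p)N(p)$. Here $h-z$ and $\nabla h$ are small, and $w$ is close to $\partial_z\varphi_j(z,y)$ on the graph. Its second fundamental form satisfies $|A|\le|D\nu|$.

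We average over $(z,y)$ with the weight $y^a(\partial_z\varphi_j)^2$. By the coarea formula, for $T$ and $M$ large we can choose one pair $(z,y)$ for each $j$ so that the corresponding graphs satisfy
\[
\sum_j\sigma_j\int|A|^2\eta^2\le(1+\e)\langle\cK\rangle.
\]
Let $\chi$ be a smooth cutoff, equal to $1$ outside $\cX$ and to $0$ within distance $D_1/2$ of $X$, with $|\nabla\chi|\le C/D_1$. Put $\Sigma'=\{p+\chi h\,N:p\in\Sigma\}$, and let $\sigma=\sigma_j$ over $\Sigma_j$. The surface $\Sigma'$ lies in the core, within distance $T$ of $\Sigma$, and has bounded curvature. Its part over $\cX$ is controlled by Lemma~\ref{small}. Hence
\begin{equation}\label{e1}
b:=\int_{\Sigma'}\sigma|A|^2\eta^2\le(1+\e)\langle\cK\rangle+\omega\langle\cW\rangle.
\end{equation}
Let $\mathcal F(r)=\sum_\Gamma\sigma\zeta_r^2F(\Gamma)$, where $\Gamma$ runs over the components of $\Sigma'\cap\overline B_r$. Note that $\sigma$ and $\zeta_r$ are constant on each $\Gamma$. By \eqref{FV},
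\begin{equation}\label{e2}
\langle\cA\rangle\le C\big(\langle\mathcal F\rangle+b\big).
\end{equation}

\emph{Step 2: stability.} Let $\chi_T$ be a cutoff between $[-T,T]$ and $[-2T,2T]$. For $|z|\le2T$ and $p\in\Sigma$ with $\chi(p)\neq0$, put
\[
\Pi(p+zN)=p+\big(z+\chi(p)\chi_T(z)(h(p)-z)\big)N,
\]
and let $\Pi$ be the identity elsewhere. This map has Lipschitz constant at most $C$. We use \eqref{SZ} with $\eta(\Pi(x),y)$. This is allowed, because $\eta^2\le(R/|x|)^{5/4}$ and $\mu(B_L)\le CL^3$, so a cutoff at $|x|\sim L$ gives an error that vanishes as $L\to\infty$.

In the core $|D\log\eta|\le C/R$. So the curvature term in \eqref{SZ} is at least $(1-\e)\langle\cK\rangle$. The tubes $|z|<T$ over $\Sigma\setminus\cX$ are projected by $\Pi$ onto $\Sigma'$. By (S1), \eqref{eta} and the coarea formula, their contribution to the gradient term is at most
\[
(1+\e)\int_{\Sigma'}\sigma|\nabla\eta|^2\le(1+\e)\frac5{16}\int_{\Sigma'}\sigma\,\frac{g(|x|)}{|x|}\,\zeta_{|x|}^2|\nabla r|^2=(1+\e)\frac5{16}\langle\mathcal F\rangle.
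\]
The other points with $d<T$ contribute $\lesssim R^{-2}\langle\cK\rangle$. By \eqref{eta}, the points with $d\ge T$ contribute at most
\[
C\Big\langle\delta^2\int_{B_r}\lambda^2\zeta_r^2\,d\mu+\frac1{r^2}\int_{B_r\cap\{d\ge T\}}\zeta_r^2\,d\mu\Big\rangle .
\]
Lemma~\ref{lambda} and Lemma~\ref{tail}, with $\ell=r$, now give
\begin{equation}\label{e3}
(1-\e)\langle\cK\rangle\le(1+\e)\frac5{16}\langle\mathcal F\rangle+\frac CT\langle\cA\rangle+\omega\langle\cW\rangle.
\end{equation}

\emph{Step 3: Gauss--Bonnet.} We claim that
\begin{equation}\label{e4}
\langle\mathcal F\rangle\le\frac73\,b+\omega\langle\cW\rangle+C_*,
\end{equation}
with $C_*$ independent of $R$. Fix a dyadic $r\ge R$, and use the notation of Section~\ref{s6}. For almost every $r'\in[r,2r]$, we divide the components $\Gamma$ of $\Sigma'\cap\overline B_{r'}$ into three kinds:
\begin{itemize}
\item[(i)] those with $|\Gamma|<\theta^3r^2$;
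\item[(ii)] among the others, those that lie over the set $Y$ of Lemma~\ref{buried};
\item[(iii)] the remaining ones.
\end{itemize}

By \eqref{monot}, a component of kind (i) either lies in the shell $\{|x|>r'-\theta r\}$ or has $\int_\Gamma|A|^2\ge c$. So, on average over $r'$, the area of these components, weighted by $\zeta_{r'}^2$, is $\lesssim\theta r^2\cW(Cr)$. The weighted area of those of kind (ii) is $\lesssim e^{-c\Lambda}r^2\cW(Cr)$, by Lemma~\ref{buried}. By \eqref{FV}, \eqref{e1} and the Cauchy--Schwarz inequality, these two kinds contribute at most $\frac\omega2\langle\cW\rangle$ to $\langle\mathcal F\rangle$.

Next we count the components of kind (iii). Each of them is contained in a component of $\Sigma'\cap\overline B_{r'+4s}$ that contains the graph over a whole exceptional sheet. We must control how many of them merge between the radii $r'$ and $r'+4s$.

Fix a component $W$ of $\Sigma'\cap B_{3r}$, on which $\zeta_{10r}$ is constant. Let $m(r')$ be the number of components of $W\cap\overline B_{r'}$ with area at least $\theta^3r^2$, minus the number of components of $W\cap\overline B_{r'+4s}$ that contain them. Let $P(r')=\sum\min\{|\Gamma|,\theta^3r^2\}$, summed over the components of $W\cap\overline B_{r'}$. Then
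\[
\theta^3r^2\,m(r')\le P(r')-P(r'+4s)+|W\cap\overline B_{r'+4s}\setminus\overline B_{r'}|.
\]
Integrating in $r'$, we see that the average of $m$ on $[r,2r]$ is at most $C\theta^{-3}8^{-J}r^{-2}|W|$.

Let $n(r')$ be the sum of $\sigma\zeta_{r'}^2$ over the components of kind (iii). By the last estimate and Lemma~\ref{exc},
\[
\langle n\rangle\lesssim\Big(\theta^{-3}8^{-J}+e^{C\Lambda}\Big(\delta+\frac1{\delta^2J}\Big)\Big)\langle\cW\rangle+k\,8^{3J}.
\]
Finally, apply \eqref{GB} to these components, multiply by $\sigma g(r')\zeta_{r'}^2$, and integrate in $r'$. By the coarea formula and \eqref{eta}, their contribution to $\langle\mathcal F\rangle$ is at most
\[
\frac43\Big(4\pi\langle n\rangle+\frac12b+\frac54b\Big)=\frac{16\pi}3\langle n\rangle+\frac73b .
\]
This proves \eqref{e4}.

\emph{Step 4: conclusion.} By \eqref{e1}, \eqref{e2} and \eqref{e4}, for small $\omega$ we have $\langle\cW\rangle\le C\langle\cK\rangle+CC_*$, with $C$ independent of $T$. Inserting \eqref{e1} and \eqref{e4} in \eqref{e3}, we find
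\[
(1-\e)\langle\cK\rangle\le\Big((1+\e)^2\,\frac{35}{48}+\frac CT+C\omega\Big)\langle\cK\rangle+CC_* .
\]
For large $T$ and small $\omega$, the first term on the right is absorbed. So $\langle\cW\rangle$ is bounded independently of $R$. Since $\cW(R)\le C\langle\cW\rangle$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
By Proposition~\ref{bound}, $\cK(\infty)<\infty$. Apply \eqref{monot} to each component of $\Sigma\cap B_R$, with the weight $\zeta_R^2$, and let $R\to\infty$. Using \eqref{trace}, we get $\int_{\Sigma\cap B_r}\zeta_\infty^2=O(r^2)$. By Lemma~\ref{tail}, applied with the weight $\zeta_\infty$, also $\int_{B_r}\zeta_\infty^2\,d\mu=O(r^2)$.

Now use \eqref{SZ} with $\zeta_\infty$ times the logarithmic cutoff between $B_L$ and $B_{L^2}$, and let $L\to\infty$. By Lemma~\ref{lambda},
\[
\cK(\infty)\le2\delta^2\int\lambda^2\zeta_\infty^2\,d\mu\lesssim\delta^2\cK(\infty).
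\]
For small $\delta$ this contradicts $\cK(\infty)>0$. So $v$ is one-dimensional, and then it is a model, as in the proof of Lemma~\ref{bad}. For a layer, $\int_\R\varphi_z^2\,dz\le(\alpha_+-\alpha_-)\sup\varphi_z$, which gives \eqref{EB}.
\end{proof}

\section{Monotone solutions in dimension four}\label{s8}

In this section $v$ is as in Theorem~\ref{mono}. It is monotone in the whole slab and stable \cite[Lemma 5.1 and Remark 3.2]{CMV}. The only stable constants in $[-1,1]$ are $\pm1$. By \eqref{wells} and the proof of Lemma~\ref{unique}, there is at most one layer $\varphi$ with values in $[-1,1]$, up to translations.

\begin{lemma}\label{flat}
There are $e\in S^3$ and $R_i\to\infty$ such that $\int_{B_{R_i}}(1-\nu\cdot e)\,d\mu=o(R_i^3)$.
\end{lemma}

\begin{proof}
\emph{Minimality.} The limits $\underline v,\overline v$ of $v$ as $x_4\to\mp\infty$ are stable solutions in dimension $3$. Moreover, a monotone solution minimizes the energy among the competitors that lie between its two limits. These facts are in Lemmas 5.2 and 5.6 of \cite{CMV}, and their proofs do not use the dimension.

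By Theorem~\ref{stable}, each of $\underline v,\overline v$ is $\pm1$ or a layer. By the second fact, each is a minimizer among functions with values in $[-1,1]$. The identity $\mathcal E(\min\{v_1,v_2\})+\mathcal E(\max\{v_1,v_2\})=\mathcal E(v_1)+\mathcal E(v_2)$ then shows that truncating a competitor for $v$ between $\underline v$ and $\overline v$ does not increase its energy. So $v$ is also a minimizer among such functions. By \cite[Theorem 1.5]{CMV}, $\mathcal E(v;B_R)\le CR^3$, and hence $\kappa(B_R)\le CR$.

\emph{Lower bound.} We argue as in \cite{Mo2}. Fix $\e>0$, then $T$ and $M$ large. The unit lattice cubes in $B_R$ within distance $M$ of $X$ number $O(R)$. If there is no layer, then $v$ is close to $\pm1$ at the good points, since the intermediate constant is unstable. In that case we test \eqref{main} with $(v\mp1)\chi^2$, where $\chi$ vanishes near $X$ and outside $B_{2R}$. This gives $\mu(B_R)=O(R^2)$, and we are done.

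So let $\varphi$ be the layer and $\sigma_0$ its energy, which is finite by \cite[Theorem 1.5]{CMV}. Let $\Omega$ be the union of those cubes and of $\{v(\cdot,1/2)>\varphi(0,1/2)\}$. Let $\Sigma$ be the part of $\partial\Omega$ outside the cubes, and $N$ its inner normal. In the tube of radius $T$ around $\Sigma$ the solution is close to a layer. There $|\nu-N|\le\e$, and the energy per unit area of $\Sigma$ is at least $\sigma_0-\e$.

Hence the sets $\Omega/R$ have locally bounded perimeter. Along a sequence $R_i$ they converge in $L^1_{\rm loc}$ to a set $\Omega_\infty$, which does not depend on $\e$, $T$, $M$. By the energy bound, $v(R_ix,y)$ and its trace converge in $L^2_{\rm loc}$ to $2\cdot\mathbf 1_{\Omega_\infty}-1$. Moreover
\[
\liminf_iR_i^{-3}\mathcal E(v;B_{\varrho R_i})\ge\sigma_0\operatorname{Per}(\Omega_\infty;B_\varrho)\qquad\text{for all }\varrho>0.
\]

\emph{Upper bound.} Let $\Omega'$ have locally finite perimeter and agree with $\Omega_\infty$ outside $B_\varrho$, and let $\varrho'>\varrho$. Approximate $\Omega'$ by smooth sets, and compose their dilated signed distances with truncations of $\varphi$. This gives functions $v_i$ which, after rescaling, converge to $2\cdot\mathbf 1_{\Omega'}-1$. They satisfy $\limsup R_i^{-3}\mathcal E(v_i;B_{\varrho'R_i})\le\sigma_0\operatorname{Per}(\Omega';\overline B_{\varrho'})$.

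By averaging, there is a shell of unit width between the radii $\varrho R_i$ and $\varrho'R_i$ on which the energies of $v$ and $v_i$, and the squared $L^2$ norms of $v-v_i$ and of its trace, are $o(R_i^3)$. We interpolate between $v_i$ and $v$ in this shell. Since $G(t')\le C(G(t)+|t-t'|^2)$, the interpolation has energy $o(R_i^3)$. By minimality,
\[
\limsup_iR_i^{-3}\mathcal E(v;B_{\varrho R_i})\le\sigma_0\operatorname{Per}(\Omega';\overline B_{\varrho'}).
\]

\emph{Flatness.} The two bounds show that $\Omega_\infty$ minimizes the perimeter, and that the rescaled energies converge to $\sigma_0$ times its perimeter. In $\R^4$ such a set is trivial or a half-space \cite[Theorem 17.3]{Gi}. Let $e$ be its inner normal, or any unit vector in the trivial case.

For large $i$, the energy of $v$ in $B_{R_i}$ outside the tube is at most $C\e R_i^3$. The rescaled area of $\Sigma\cap B_{R_i}$ exceeds $\operatorname{Per}(\Omega_\infty;B_1)$ by at most $C\e$. Since the Gauss--Green measures converge weakly, $\int_{\Sigma\cap B_{R_i}}(1-N\cdot e)\le C\e R_i^3$. As $\e$ is arbitrary, the lemma follows.
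\end{proof}

\begin{lemma}\label{coerc}
There is $c_0>0$ such that, with $H=\{w>c_0,\ c_0<y<1-c_0\}$,
\[
c_0\int y^a\xi^2\le Q(\xi)+c_0^{-1}\int_H\xi^2
\]
for every $\xi$ with bounded support and finite weighted Dirichlet energy.
\end{lemma}

\begin{proof}
It is enough to prove this with all the integrals restricted to a unit cube times $(0,1)$, and with no boundary condition on $\xi$. Suppose that it fails for a sequence $c_0\to0$, and normalize $\int y^a\xi^2=1$. The weighted Sobolev embedding and the trace are compact. After translations we obtain a stable solution and a function $\xi\ne0$ that vanishes where $V\neq0$ and has $Q(\xi)\le0$ on the cube. By analyticity $V\equiv0$, so the solution is $\pm1$. But $f'(\pm1)<0$, so $Q(\xi)>0$ on the cube, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mono}]
Let $e$ and $R=R_i$ be as in Lemma~\ref{flat}. Let $0<k<1/2$ and $\psi=(1-k-\nu\cdot e)_+$, and let $\chi(x)$ be a cutoff. Combining \eqref{SZ} for $\psi\chi$ with \eqref{Jac} for $\psi\chi^2$, we obtain
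\begin{equation}\label{tilt}
0\le Q(w\psi\chi)=\int\psi^2|\nabla\chi|^2d\mu-(1-k)\int\psi\chi^2d\kappa.
\end{equation}

Fix $k_*\in(0,1/2)$; from now on constants may depend on it. For $j\ge1$ set
\[
S_j=\big\{1-\nu\cdot e>(1-2^{-j})k_*,\ \ |x|<(\tfrac12+2^{-j})R\big\},\qquad Y_j=\mu(S_j).
\]
By \eqref{tilt} and Lemma~\ref{coerc},
\begin{equation}\label{it}
\kappa(S_{j+1})\le C^jR^{-2}Y_j,\qquad Y_{j+3}\le C^j\big(|S_{j+2}\cap H|+R^{-2}Y_j\big).
\end{equation}

To estimate the volume of $S_{j+2}\cap H$, let $\ell=c2^{-j}$. Take a cutoff $\phi$, a function of $(x,w,\nu)$ with Lipschitz constant $C2^j$ in $(x/R,w,\nu)$, which vanishes outside $S_{j+1}\cap\{w>c_0/4\}$ and equals $1$ within distance $\ell$ of $S_{j+2}\cap H$. On a level set $L_{t,y}=\{v(\cdot,y)=t\}$, the tangential gradient of $w$ is at most $w|D\nu|$, and $|A|\le|D\nu|$. The Michael--Simon inequality \cite{MS} on this three-dimensional hypersurface gives
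\[
\Big(\int_{L_{t,y}}\phi^6\Big)^{1/3}\le C\int_{L_{t,y}}\big(|\nabla\phi|^2+|A|^2\phi^2\big).
\]
We integrate over $t$ and over $c_0/2<y<1-c_0/2$. By the coarea formula and \eqref{it},
\[
\iint\mathcal H^3\big(L_{t,y}\cap\{\phi=1\}\big)^{1/3}dt\,dy\le C^jR^{-2}Y_j.
\]

Let $m$ be the cardinality of a maximal $\ell$-separated subset of $S_{j+2}\cap H$. Each of its points contributes an area at least $c\ell^3$ to $L_{t,y}\cap\{\phi=1\}$, for all $(t,y)$ in a square of side $c\ell$. Some smaller square of side $c\ell$ is common to at least $c\ell^2m$ of the points. Hence $\ell^2(\ell^5m)^{1/3}\le C^jR^{-2}Y_j$. Since $|S_{j+2}\cap H|\le Cm$, the quantities $Z_j=R^{-3}Y_j$ satisfy
\[
Z_{j+3}\le C^j\big(Z_j^3+R^{-2}Z_j\big).
\]

By Lemma~\ref{flat}, $Z_1\to0$ as $i\to\infty$. The cubic term dominates while $Z_j\ge1/R$, so $Z_j<1/R$ for some $j\le C\log\log R$. Two more steps give $Z_{j+6}\le R^{-5}(\log R)^C$. Therefore
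\[
\mu\big(\{1-\nu\cdot e>k_*,\ |x|<R_i/2\}\big)\to0\qquad\text{as }i\to\infty.
\]
Since $k_*$ is arbitrary, $\nabla_xv=we$ everywhere. So $v$ is one-dimensional. Being stable and nonconstant, it is given by a layer.
\end{proof}

\end{document}
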